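# A short proof that every excited state of the De Gregorio equation is unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascual-Caballo proved that the steady states $-\sin nx$, $n\ge2$, of the De Gregorio equation are linearly and nonlinearly unstable, with a real eigenvalue in $(0.56,0.6)$. That proof uses Fuchsian equations and two interval-arithmetic certificates. We prove the same theorem by hand, with the same interval and the same regularity of the eigenfunction. After a rescaling of the Fourier coefficients, the linearized operator is skew-symmetric except on finitely many modes. A positive continued fraction then gives the eigenfunction, and one energy estimate gives the nonlinear instability.

## 1. Introduction

The De Gregorio equation [DG] on $\mathbb T=\mathbb R/2\pi\mathbb Z$ is
$$
\omega_t+u\omega_x=\omega u_x,\qquad u=-\Lambda^{-1}\omega, \tag{1}
$$
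where $\Lambda^{-1}$ has symbol $|k|^{-1}$ for $k\neq0$ and annihilates constants. Each function $-\sin nx$ is a steady state. Writing $\omega=-\sin nx+\eta$ and $v=-\Lambda^{-1}\eta$ gives
$$
\eta_t=L\eta+\eta v_x-v\eta_x,\qquad 
L\eta=\cos(nx)\,(\eta+nv)-\tfrac1n\sin(nx)\,(\eta+nv)_x. \tag{2}
$$
All functions below are real, and Sobolev norms use the measure $dx/2\pi$.

**Theorem.** *Let $n\ge2$.*

**(a)** *There are $\lambda\in(0.56,0.6)$ and an odd function $\phi\ne0$ such that $L\phi=\lambda\phi$ and $\phi\in H^s$ for every $s<\frac32+\lambda$. In particular, $-\sin nx$ is linearly unstable in $H^2$.*

**(b)** *There are $0<\varepsilon\le\alpha_0$ with the following property. For every $\delta\in(0,\varepsilon)$, the solution of (1) with initial datum $-\sin nx+\delta\phi$ exists in $H^2$ up to and including the time $T_\delta=\lambda^{-1}\log(\alpha_0/\delta)$, and*
$$
\|\omega(T_\delta)+\sin nx\|_{H^1}\ \ge\ \inf_{A,x_0\in\mathbb R}\|\omega(T_\delta)-A\sin n(x-x_0)\|_{L^2}\ \ge\ \varepsilon .
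$$

### Previous results

Jia, Stewart and Šverák [JSS] proved stability of the ground state $n=1$ and observed numerically that the other states are unstable. For $n=1$ they found that the linearized flow conserves $\sum_{k\ge1}(k-1)^2(k+1)|\hat\eta_k|^2$. Lei, Liu and Ren [LLR] found a related identity for even perturbations when $n=2$. Guo and Jiu [GJ] proved linear instability for $n=2$, and a nonlinear instability weaker than (b).

The best previous result is due to Pascual-Caballo [P, Theorems 1.1, 1.2 and 2.2]. It is the theorem above, without the oddness of $\phi$ and the $L^2$ lower bound. I know of no other proof. The proof in [P] has three parts:

1. The eigenvalue problem is converted into a Fuchsian system, and a $4\times4$ matching determinant is enclosed by interval arithmetic.
2. A second computer-assisted argument bounds the $H^1$ growth rate of $e^{tL}$ by $1.1$.
3. A bootstrap controls the $H^1$ and $H^2$ norms of the nonlinear solution together.

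### What is new

The contribution is a short proof that needs no computer and uses no result of [P]. It replaces each of the three parts.

1. The eigenvalue solves one scalar equation between continued fractions with positive terms. A telescoping identity gives the regularity of the eigenfunction (Section 3).
2. An explicit norm, equivalent to the $H^1$ norm, gives the growth rate $\frac34$ on odd functions in a few lines (Section 4).
3. One $H^1$ estimate for the error gives the nonlinear instability. No bound on the $H^2$ growth rate is needed (Section 5).

Sections 2–5 prove the theorem with $\lambda\in(\frac12,\frac34)$, which already gives both instability statements. Section 6 contains the arithmetic for the sharper interval.

Several ideas are borrowed. The weight in Section 2 is that of [JSS], evaluated at fractional frequencies. The use of continued fractions goes back to Meshalkin and Sinai [MS]. Choosing a residue class near $n/2$, and comparing the $H^1$ growth rate with $2\lambda$, follow [P]. Section 5 is the lowest-order case of Grenier's method [G].

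### The external input

We use only the standard local theory of (1); see [OSW, Theorems 3.1, 3.2 and Proposition 5.1] and [EKW, Section 4].

> **Local theory.** For $\omega_0\in H^2$ of mean zero, (1) has a unique maximal solution $\omega\in C([0,T^*);H^2)\cap C^1([0,T^*);H^1)$. If $T^*<\infty$, then $\|\omega(t)\|_{H^1}$ is unbounded on $[0,T^*)$.

Equation (1) is invariant under $\omega(x)\mapsto-\omega(-x)$, so odd data give odd solutions. From now on $n\geq2$ is fixed, perturbations are odd, and constants may depend on $n$.

## 2. The linearized operator

Index the sine modes by $\xi\in\{\frac1n,\frac2n,\frac3n,\dots\}$, and write
$$
\eta=\sum_\xi a_\xi s_\xi,\qquad s_\xi(x)=\sin(n\xi x).
$$
If $\eta=s_\xi$, then $\eta+nv=(1-1/\xi)s_\xi$. The product formulas for sine and cosine give
$$
2Ls_\xi=\frac{\xi-1}{\xi}\Big[(\xi+1)s_{\xi-1}-(\xi-1)s_{\xi+1}\Big],
$$
where $s_{\xi-1}=-s_{1-\xi}$ for $\xi<1$. We mark the coordinates of $L\eta$ with a dot. Then $\dot a_1=\frac34a_2$, and
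$$
2\dot a_\xi=\frac{\xi(\xi+2)}{\xi+1}\,a_{\xi+1}+
\begin{cases}
-\dfrac{(\xi-2)^2}{\xi-1}\,a_{\xi-1},&\xi>1,\\[2mm]
\dfrac{\xi(2-\xi)}{1-\xi}\,a_{1-\xi},&\xi<1.
\end{cases}
$$
Define
$$
y_\xi=(\xi-1)\sqrt{\xi+1}\;a_\xi,\qquad
\beta_\xi=(\xi-1)\sqrt{\frac{\xi+2}{\xi+1}},\qquad
\gamma_\xi=\sqrt{(1+\xi)(2-\xi)}\quad(\xi<1).
$$
Note that $y_1=0$, and that $\eta$ is determined by $a_1$ and $(y_\xi)$. Multiplying the formula for $2\dot a_\xi$ by $(\xi-1)\sqrt{\xi+1}$ gives
$$
\dot a_1=\tfrac34a_2,\qquad
2\dot y_\xi=\beta_\xi y_{\xi+1}+
\begin{cases}
-\beta_{\xi-1}y_{\xi-1},&\xi>1,\\
\gamma_\xi\, y_{1-\xi},&\xi<1.
\end{cases} \tag{3}
$$
Thus the system for $y$ is skew-symmetric, except for a symmetric coupling between $\xi$ and $1-\xi$ when $\xi<1$. We will use the elementary facts
$$
0\le\beta_\xi\le\xi\ \ (\xi\ge1),\qquad
\beta_\xi^2=(\xi-2)(\xi+1)+\frac4{\xi+1},\qquad
\gamma_\xi^2=2+\xi(1-\xi)\le\frac94. \tag{4}
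$$

## 3. The growing mode

The parameter $z$ below will be $2\lambda$.

**Lemma 1.** *Let $z>0$ and $0<\theta<1$. The recursion*
$$
G_\xi=z+\frac{\beta_\xi^2}{G_{\xi+1}},\qquad \xi=\theta,\ \theta+1,\ \theta+2,\dots \tag{5}
$$
*has exactly one positive solution. Each $G_\xi$ is continuous in $z$. It is the limit, as $N\to\infty$, of the values obtained by running (5) downwards from any positive value at $\theta+N$. Moreover, the sequence*
$$
y_\theta=G_\theta^{-1/2},\qquad y_{\xi+1}=-\beta_\xi y_\xi/G_{\xi+1} \tag{6}
$$
*satisfies*
$$
\sum_{j\ge0}y_{\xi+j}^2\le C\xi^{-z}, \tag{7}
$$
*with $C$ independent of $\xi$.*

*Proof. Existence.* A recursion started at $\theta+N$ satisfies
$$
z\le G_\xi\le z+\beta_\xi^2/z \tag{8}
$$
for $\xi\le\theta+N-2$. A diagonal subsequence therefore converges to a positive solution of (5).

*Decay.* Take any positive solution, define $y$ by (6), and put $J_\xi=G_\xi y_\xi^2>0$. By (5) and (6),
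$$
J_{\xi+1}=-\beta_\xi y_\xi y_{\xi+1},\qquad J_\xi-J_{\xi+1}=z\,y_\xi^2 .
$$
So $J$ decreases, and for $\xi>1$,
$$
J_{\xi+2}\le J_{\xi+1}\le\frac\xi2\,(y_\xi^2+y_{\xi+1}^2)=\frac{\xi}{2z}\,(J_\xi-J_{\xi+2}).
$$
Hence $(1+2z/\xi)J_{\xi+2}\le J_\xi$. Since $\log(1+2z/\xi)=z\log\frac{\xi+2}{\xi}+O(\xi^{-2})$, iteration gives $J_\xi\le C\xi^{-z}$. Telescoping gives $z\sum_{j\ge0}y_{\xi+j}^2\le J_\xi$, which proves (7).

*Uniqueness.* This is the classical Wronskian argument for Jacobi matrices. Let $G,G'$ be positive solutions with associated sequences $y,y'$, and put $K_\xi=(G_\xi-G'_\xi)y_\xi y'_\xi$. By (5) and (6),
$$
-K_\xi=K_{\xi+1}=\beta_\xi\,(y_{\xi+1}y'_\xi-y_\xi y'_{\xi+1}).
$$
Thus $|K_\xi|$ is constant. Also $\sum|K_\xi|/\xi<\infty$, by (4) and because $y,y'\in\ell^2$. Hence $K=0$. No $y_\xi$ or $y'_\xi$ vanishes, so $G=G'$.

*Convergence and continuity.* By (8), the finite recursions are precompact for pointwise convergence, and so are the solutions with parameters $z_j\to z$. Every limit point is a positive solution of (5), and therefore equals $G$. ∎

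Now fix
$$
\theta=\frac{\lfloor n/2\rfloor}{n}\in\Big[\frac13,\frac12\Big],\qquad 
D(z)=G_\theta(z)\,G_{1-\theta}(z)-\gamma_\theta^2 .
$$

**Lemma 2.** *The function $D$ has a zero in $(1,\frac32)$. If $z=2\lambda>0$ is any zero of $D$, there is an odd $\phi$ with $L\phi=\lambda\phi$ and $\phi\in H^s$ for all $s<\frac32+\lambda$. The coefficient of $s_\theta$ in $\phi$ is nonzero.*

*Proof.* Since $G_\xi>z$ and $\gamma_\theta^2\le\frac94$, we have $D(\frac32)>0$.

At $z=1$ we have $G_\xi\le1+\beta_\xi^2$. By (4), $\beta_\xi^2$ is convex in $\xi$, so
$$
\beta_\theta^2+\beta_{1-\theta}^2\le\beta_{1/3}^2+\beta_{2/3}^2=\tfrac79+\tfrac8{45}=\tfrac{43}{45}.
$$
By the AM–GM inequality,
$$
G_\theta G_{1-\theta}\le\big(1+\tfrac{43}{90}\big)^2=\tfrac{17689}{8100}<\tfrac{20}9\le\gamma_\theta^2 .
$$
So $D(1)<0$, and the intermediate value theorem gives a zero in $(1,\frac32)$.

Now let $D(z)=0$. Define $y$ by (6) on the two progressions starting at $\theta$ and at $1-\theta$, which coincide if $\theta=\frac12$. Let $\phi$ be the sine series with these coordinates and with all other coefficients zero. On both progressions, (5) and (6) give
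$$
zy_\xi-\beta_\xi y_{\xi+1}=G_\xi y_\xi .
$$
For $\xi>1$, the right side equals $-\beta_{\xi-1}y_{\xi-1}$ by (6). For $\xi\in\{\theta,1-\theta\}$, the condition $D(z)=0$ shows that it equals
$$
G_\xi^{1/2}=\gamma_\xi G_{1-\xi}^{-1/2}=\gamma_\xi y_{1-\xi}.
$$
At all other indices, every term of (3) vanishes. Hence $2L\phi=z\phi$.

Finally, $a_\xi^2\le C\xi^{-3}y_\xi^2$ on both progressions. By (7), the modes with $R\le\xi<2R$ contribute $O(R^{2s-3-z})$ to $\|\phi\|_{H^s}^2$. The sum over dyadic $R$ converges when $s<\frac32+\frac z2$. ∎

## 4. An adapted norm

On odd $H^1$ functions define
$$
\|\eta\|^2=a_1^2+\sum_\xi\frac{y_\xi^2}{\rho_\xi},\qquad \rho_\xi=\max(\xi,2),
$$
and let $\langle\cdot,\cdot\rangle$ be the associated inner product. This norm has the form $\sum W_\xi a_\xi^2$, with $W_\xi>0$ and $W_\xi=\xi^2+O(\xi)$. It is therefore equivalent to the $H^1$ norm, and by Parseval's identity
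$$
\Big|\langle f,g\rangle-\frac1{\pi n^2}\int_{-\pi}^\pi f_xg_x\,dx\Big|\le C\|f\|_{L^2}\|g\|_{H^1}. \tag{9}
$$

**Lemma 3.** *For odd $\eta\in H^2$ we have $\langle L\eta,\eta\rangle\le\frac34\|\eta\|^2$.*

*Proof.* Put $p_\xi=y_\xi/\sqrt{\rho_\xi}$. Insert (3) and shift the index in the terms containing $\beta_{\xi-1}$. All sums converge absolutely because $y\in\ell^2$. We obtain
$$
\langle L\eta,\eta\rangle=\frac34a_1a_2+\frac12\sum_{\xi<1}\gamma_\xi p_\xi p_{1-\xi}+\frac12\sum_\xi\tau_\xi p_\xi p_{\xi+1},\qquad
\tau_\xi=\beta_\xi\frac{\rho_{\xi+1}-\rho_\xi}{\sqrt{\rho_\xi\rho_{\xi+1}}}.
$$
For $\xi\le1$ we have $\tau_\xi=0$. For $\xi>1$ we have $0\le\tau_\xi\le\beta_\xi/\xi\le1$. Also $\gamma_\xi\le\frac32$ and $p_2^2=\frac32a_2^2$. The three terms are therefore at most
$$
\frac38a_1^2+\frac14p_2^2,\qquad \frac34\sum_{\xi<1}p_\xi^2,\qquad \frac12\sum_{\xi>1}p_\xi^2,
$$
respectively. Their sum is at most $\frac34\|\eta\|^2$. ∎

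## 5. Nonlinear instability

We prove (b) for any pair $(\lambda,\phi)$ from Lemma 2 with $\lambda>\frac12$. Then $\phi\in H^2$. Normalize $\|\phi\|=1$. Constants may depend on $\phi$, but not on $\delta$ or $t$.

Let $\eta$ solve (2) on $[0,T^*)$ with $\eta(0)=\delta\phi$. Put
$$
\alpha(t)=\delta e^{\lambda t},\qquad w=\eta-\alpha\phi,\qquad r=\|w\|.
$$
Then $w(0)=0$ and
$$
w_t=Lw+(\eta v_x-\alpha v\phi_x)-vw_x .
$$
We have $\|\eta\|_{H^1}+\|v\|_{H^2}\le C(\alpha+r)$. Since $H^1$ is an algebra and $\phi_x\in H^1$,
$$
\|\eta v_x-\alpha v\phi_x\|\le C(\alpha+r)^2 .
$$
For the transport term, integration by parts gives $\int(vw_x)_xw_x=\frac12\int v_xw_x^2$. Hence, by (9),
$$
|\langle vw_x,w\rangle|\le C\big(\|v_x\|_{L^\infty}+\|v\|_{L^\infty}\big)r^2\le C(\alpha+r)r^2 .
$$
Together with Lemma 3, these bounds give a constant $C_0>0$ such that
$$
\frac12\frac{d}{dt}r^2\le\frac34r^2+C_0(\alpha+r)^2r .
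$$
If $r\le\alpha$ on $[0,t]$, then Grönwall's inequality and $2\lambda>1$ yield
$$
r(t)\le4C_0\int_0^te^{\frac34(t-t')}\alpha(t')^2\,dt'\le\frac{4C_0}{2\lambda-\frac34}\,\alpha(t)^2\le16C_0\,\alpha(t)^2. \tag{10}
$$

Take $0<\delta<\alpha_0\le1/(32C_0)$, and define $T_\delta$ by $\alpha(T_\delta)=\alpha_0$. For $t\le T_\delta$, estimate (10) improves the assumption $r\le\alpha$ to $r\le\alpha/2$. By continuity, (10) holds on all of $[0,T_\delta]\cap[0,T^*)$. The $H^1$ norm of $\omega$ is bounded there, so $T^*>T_\delta$.

Let $c\neq0$ be the coefficient of $s_\theta$ in $\phi$. By (10), the coefficient of $s_\theta$ in $\omega(T_\delta)$ has modulus at least $|c|\alpha_0-C\alpha_0^2$. Fix $\alpha_0$ so small that this is at least $|c|\alpha_0/2$. The functions $A\sin n(x-x_0)$ are orthogonal to $s_\theta$, and $\|s_\theta\|_{L^2}=2^{-1/2}$. So (b) holds with $\varepsilon=\min(\alpha_0,|c|\alpha_0/4)$. ∎

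## 6. The interval $(0.56,0.6)$

By Lemma 2 and Section 5, it remains only to show that
$$
D(1.12)<0<D(1.2). \tag{11}
$$

We first claim that, for $1\le z\le\frac65$ and non-integer $\xi\ge\frac43$,
$$
z+\xi-2+\frac4{(\xi+1)^2}\ \le\ G_\xi\ \le\ \xi. \tag{12}
$$
Start the recursion (5) at a large index with the value $G_\xi=\xi$, which satisfies (12). By Lemma 1, it suffices to show that (12) passes from $\xi+1$ to $\xi$. The bound $G_{\xi+1}\le\xi+1$ and (4) give the lower bound at $\xi$. The bound $G_{\xi+1}\ge\xi-1+z$ gives the upper bound at $\xi$, because
$$
(\xi-z)(\xi-1+z)-\beta_\xi^2=2-z(z-1)-\frac4{\xi+1}\ge2-\frac6{25}-\frac{12}7>0 .
$$
This proves (12).

**The case $n=3$.** Here $\theta=\frac13$, $\gamma_\theta^2=\frac{20}9$, $\beta_{1/3}^2=\frac79$ and $\beta_{2/3}^2=\frac8{45}$.

At $z=1.2$, the upper bound in (12) gives
$$
G_{1/3}G_{2/3}\ge\big(\tfrac65+\tfrac7{12}\big)\big(\tfrac65+\tfrac8{75}\big)>2.3>\tfrac{20}9 .
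$$
At $z=1.12$, the lower bound gives $G_{4/3}\ge1.12+\frac{10}{147}>1.188$ and $G_{5/3}\ge1.12+\frac{11}{48}>1.349$. Hence
$$
G_{1/3}G_{2/3}<\Big(1.12+\frac7{9\cdot1.188}\Big)\Big(1.12+\frac8{45\cdot1.349}\Big)<1.775\cdot1.2518<2.222<\frac{20}9 .
$$
This proves (11) for $n=3$.

**The case $n\ne3$.** Now $\theta$ and $1-\theta$ lie in $[\frac25,\frac35]$. For $\sigma$ in this interval, write (5) as
$$
(1+\sigma)G_\sigma=z(1+\sigma)+c_\sigma(1-\sigma)^2,\qquad c_\sigma=\frac{\sigma+2}{G_{\sigma+1}}. \tag{13}
$$

*At $z=1.12$ we have $c_\sigma<2$.* Indeed, put $q=\sigma+2$. By (12) and AM–GM,
$$
G_{\sigma+1}-\frac q2\ge\frac q4+\frac q4+\frac4{q^2}-1.88\ge\Big(\frac{27}4\Big)^{1/3}-1.88>0 .
$$

*At $z=1.2$ we have $c_\sigma>\frac95$.* Indeed, (12) gives $G_{\sigma+2}\ge\sigma+1.2+4/3.6^2>\sigma+\frac32$. Therefore
$$
G_{\sigma+1}<\frac65+\frac{2\sigma^2(\sigma+3)}{(\sigma+2)(2\sigma+3)}<\frac59(\sigma+2).
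$$
The last inequality is equivalent to $40\sigma^3+103\sigma^2-122\sigma+24<0$. This cubic is convex on $[\frac25,\frac35]$, and its values at the endpoints are $-5.76$ and $-3.48$.

Put $m=\theta(1-\theta)\in[0.24,0.25]$, so that $\gamma_\theta^2=(1+\theta)(2-\theta)=2+m$. Define
$$
\begin{aligned}
P(z,c)&=\big[z(1+\theta)+c(1-\theta)^2\big]\big[z(2-\theta)+c\theta^2\big]-(2+m)^2\\
&=z^2(2+m)+zc(2-5m)+c^2m^2-(2+m)^2 .
\end{aligned}
$$
Multiply the identities (13) for $\sigma=\theta$ and $\sigma=1-\theta$, and use the two bounds on $c_\sigma$. This gives
$$
\begin{aligned}
(2+m)\,D(1.12)&<P(1.12,\,2)=2.9888-13.9456\,m+3m^2<3-13.9\cdot0.24+\tfrac3{16}<0,\\
(2+m)\,D(1.2)&>P\big(\tfrac65,\tfrac95\big)=\tfrac1{25}(1-4m)(80-14m)\ge0 .
\end{aligned}
$$
This proves (11) for every $n\ge2$, and completes the proof of the theorem. ∎
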